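\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\CE}{\mathrm{CE}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The optimal cost of dual control]{The optimal cost of dual control
via the Schur complement in minimum variance regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

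\begin{abstract}
We study Feldbaum's dual control problem for the minimum variance regulation
of a multidimensional ARX plant whose coefficients, including the high
frequency gain, are all unknown. The noise is Gaussian, and the prior has a
bounded density on a compact set of minimum phase plants. We expand the
optimal Bayes regret at horizon $n$ up to a term that tends to zero. Each
coefficient of the controller costs $\log n$, each entry of the gain costs
$\log\log n$, and the remainder converges. We also prove that the advantage of
the optimal dual controller over a certainty equivalence regulator, which
never probes, converges to a finite limit. For strongly controllable plants,
under a sign condition on the gain, we find the minimax regret up to a bounded
term.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_n$ and $U_n$ in $\mathbb{R}^d$ be the output and the input of the ARX
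plant
\begin{equation}\label{ARX}
X_{n+1}=\sum_{i=1}^pA_iX_{n+1-i}+\sum_{j=0}^qB_jU_{n-j}+\veps_{n+1},
\qquad n\geq0,
\end{equation}
where $p\geq1$, $q\geq0$ and the initial values are given. None of the
matrices $A_i$, $B_j$ is known, not even the high frequency gain $B_0$. The
$\veps_n$ are independent centered Gaussian vectors with a common known
positive definite covariance. After a linear change of the output coordinates,
this covariance is $I_d$. Put $\delta=d(p+q)$ and $m=\delta+d$, and form the
column vectors
\[
\Psi_n=(X_n,\ldots,X_{n-p+1},U_{n-1},\ldots,U_{n-q})\in\mathbb{R}^\delta,
\qquad \Phi_n=(\Psi_n,U_n)\in\mathbb{R}^m.
\]
With $\alpha^t=(A_1,\ldots,A_p,B_1,\ldots,B_q)$ and $\theta^t=(\alpha^t,B_0)$,
the plant becomes
\begin{equation}\label{MOD}
X_{n+1}=\pi_n+\veps_{n+1},\qquad \pi_n=\theta^t\Phi_n=\alpha^t\Psi_n+B_0U_n.
\end{equation}
A \emph{policy} chooses each $U_n$ as a measurable function of
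$X_1,\ldots,X_n$. A controller who knows $\theta$ minimizes the output variance
by setting $\pi_n=0$. The regret of a policy is therefore
\[
r_n(\theta)=\E_\theta\sum_{k=1}^n\bigl(|X_k|^2-d\bigr)=\E_\theta\tr R_n,
\qquad R_n=\sum_{k=0}^{n-1}\pi_k\pi_k^t.
\]
For a prior $\mu$, let $r_n(\mu)=\int r_n(\theta)\,\mu(d\theta)$. The dual
control problem of Feldbaum \cite{Feldbaum} asks for
\[
V_n(\mu)=\inf r_n(\mu),
\]
the infimum being over all policies. Randomization does not lower this value.

An optimal policy must regulate the plant and probe it at the same time. It
solves a Bellman equation on the space of posterior distributions, which has
been solved only in very simple cases, mostly numerically; see \cite{AH},
\cite{AW71} and the surveys \cite{Mesbah}, \cite{Wittenmark}. The recent
explicit solution of Rantzer \cite{Rantzer} concerns a different, worst case
criterion. In practice one uses certainty equivalence, as in the self-tuning
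regulator of \AA str\"om and Wittenmark \cite{AW73}. A basic question since
Feldbaum has been how much is lost by doing so.

The known answers are of first order. Lai \cite{Lai} found a logarithmic lower
bound in a stochastic regression model. For $d=1$, the almost sure rate
$\delta\log n$ was reached by Lai and Wei \cite{LaiWei} with probing inputs,
and by Guo \cite{Guo}, building on \cite{GuoChen}, without probing when the
gain is known. The closest work is that of Liu \cite{Liu}. For scalar coprime
plants with unknown gain, he shows that the least squares regulator satisfies
\[
R_n=\delta\log n+\log\log n+O\bigl(\sqrt{\log n\,\log\log\log n}\,\bigr)
\qquad\text{a.s.}
\]
Here the error exceeds the second term, and the statement concerns the paths of
one policy, not an expected or optimal cost. At finite horizons and for
unbounded noise, Singh, Mete, Kar and Kumar \cite{Singh} prove a bound of order
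$\log^2n$ and ask whether $\log n$ is possible. Vignola, Zeilinger and Lee
\cite{Vignola} obtain an expected regret of order $\log^2n$ in state space
form. To our knowledge, nothing was known about $V_n(\mu)$ beyond the first
order. In particular, it was open whether the advantage of dual control stays
bounded.

We prove that
\begin{equation}\label{INTRO}
V_n(\mu)=d\delta\log n+d^2\log\log n+\text{constant}+o(1),
\end{equation}
and that a certainty equivalence regulator has the same expansion, with a
possibly larger constant. Our starting point is the idea of Bercu and Vazquez
\cite{BV}. For a known gain, they factor the determinant of the limiting
information matrix through a Schur complement, which they identify as a Gram
matrix. We use this device twice. Their Schur complement shows that the noise
excites $\Psi_n$, except on a set of plants that is quantitatively small. A
second Schur complement measures the information on $B_0$. We show that, under
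\emph{every} reasonable policy, it is at least about $\delta\log n$ and at most
the regret matrix $R_n$. Hence all efficient policies learn the gain at the
same speed, and this gives the second term of \eqref{INTRO}.

Section 2 presents the two Schur complements. Section 3 describes the estimator
and the control. The main results are in Section 4, followed by examples in
Section 5 and a conclusion in Section 6. The three appendices contain the
proofs.

\section{Strong controllability and two Schur complements}

Let $A(z)=I_d-A_1z-\cdots-A_pz^p$ and $B(z)=B_0+B_1z+\cdots+B_qz^q$. We use two
assumptions.
\begin{enumerate}
\item[$(\mathrm{A}_1)$] The parameter lies in a known compact set $\Theta$, on
which $\det B(z)\neq0$ for all $|z|\leq1$.
\item[$(\mathrm{A}_2)$] The prior $\mu$ has a bounded Lebesgue density that
vanishes outside $\Theta$.
\end{enumerate}
The first one is the minimum phase condition. It allows an unstable open loop,
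and $\det B_0$ may take both signs on $\Theta$.

We write $\|\cdot\|$ for the Frobenius norm and $\preceq$ for the order on
symmetric matrices. Positive constants $C$, $c$ may change from line to line.
They may depend on the fixed data, but never on $n$, on $\theta\in\Theta$ or on
the policy.

Substituting $U_n=B_0^{-1}(\pi_n-\alpha^t\Psi_n)$ and \eqref{MOD} in
$\Psi_{n+1}$ gives, under any policy,
\begin{equation}\label{STATE}
\Psi_{n+1}=F\Psi_n+F_1\pi_n+F_2\veps_{n+1},
\end{equation}
with matrices that are continuous in $\theta$. The matrix $F$ is block
triangular. Its diagonal blocks are a nilpotent shift and the companion matrix
of $B_0^{-1}B(z)$. By $(\mathrm{A}_1)$, there is $0<\omega<1$ such that
$\|F^k\|\leq C\omega^{2k}$ on $\Theta$. Under the ideal control $\pi_n=0$, the
stationary covariance of $\Psi_n$ and its smallest eigenvalue are
\[
\Lambda=\sum_{k\geq0}F^kF_2F_2^t(F^k)^t,\qquad \lambda=\lambda_{\min}(\Lambda).
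\]
Expand $B^{-1}(z)(A(z)-I_d)=\sum_{k\geq1}P_kz^k$ and put $P_k=0$ for $k\leq0$.
Let $\Pi$ be the matrix of order $dq$ whose block in row $j$ and column $i$ is
$P_{p+i-j}$. If $q=0$, we set $\det\Pi=1$.

\begin{defi}[Bercu and Vazquez \cite{BV}]
A minimum phase plant is strongly controllable if $\det\Pi\neq0$.
\end{defi}

In the Bayesian results we do not assume this property. We only need to know
how often it nearly fails.

\begin{lem}\label{LEMPI}
Under $(\mathrm{A}_1)$, we have $\lambda\geq c(\det\Pi)^2$ on $\Theta$.
Moreover, there is $0<\beta\leq1/2$ such that
$\int_\Theta\lambda^{-2\beta}\,d\theta<\infty$.
\end{lem}

The exponent $\beta$ is fixed from now on. We turn to the gain. Let
\[
G_n=\sum_{k=0}^{n-1}\Psi_k\Psi_k^t,\qquad
S_n=I_m+\sum_{k=0}^{n-1}\Phi_k\Phi_k^t.
\]
Let $\Delta_n$ be the Schur complement of $G_n$ in the Gram matrix of the
vectors $(\Psi_k,\pi_k)$, $k<n$. It is the symmetric matrix of order $d$
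defined by
\begin{equation}\label{DEFDELTA}
v^t\Delta_nv=\min_{x\in\mathbb{R}^\delta}\sum_{k=0}^{n-1}(v^t\pi_k-x^t\Psi_k)^2.
\end{equation}
In particular $\Delta_n\preceq R_n$. The linear map
$\Phi_k\mapsto(\Psi_k,\pi_k)$ has determinant $\det B_0$, so
\begin{equation}\label{DECDET}
\det(S_n-I_m)=\frac{\det G_n\,\det\Delta_n}{(\det B_0)^2}.
\end{equation}
Our results rest on the next lemma, which holds for arbitrary policies.

\begin{lem}\label{LEMKEY}
Assume $(\mathrm{A}_1)$ and $(\mathrm{A}_2)$. Let $0<\eta\leq1/2$ and $K>0$.
There are $C$, $c$, $n_0$ such that, for $n\geq n_0$ and for every policy with
$r_n(\mu)\leq(\log n)^4$,
\[
G_n\succeq(1-\eta)n\Lambda,\qquad
\Delta_n\succeq(1-\eta)\delta(\log n)I_d,\qquad
\lambda_{\min}(S_n)\geq c\log n
\]
outside an event of $\PP_\mu$-probability at most $C(\log n)^{-K}$.
\end{lem}

\begin{proof}
Both lemmas are proved in Appendix A.
\end{proof}

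\begin{rem}
Logarithmic growth of the information on a gain was found by Lai and Robbins
\cite{LaiRobbins} for stochastic approximation. Liu \cite{Liu} proved it for the
scalar least squares regulator, also through a Schur complement. The point of
Lemma \ref{LEMKEY} is that it gives the sharp constant without any knowledge of
the policy, so that it applies to the optimal one.
\end{rem}

\section{Estimation and adaptive control}

The least squares estimator
$\wh\theta_n=S_n^{-1}\sum_{k<n}\Phi_kX_{k+1}^t$ minimizes
\begin{equation}\label{CRIT}
J_n(H)=\|H\|^2+\sum_{k=0}^{n-1}|X_{k+1}-H^t\Phi_k|^2
=J_n(\wh\theta_n)+\|S_n^{1/2}(H-\wh\theta_n)\|^2.
\end{equation}
Fix a compact set $\cK\supset\Theta$ of parameters with invertible gain, for
instance a small closed neighborhood of $\Theta$. Let $\ov\theta_n$ be a
measurable minimizer of $J_n$ over $\cK$, and write
$\ov\theta_n^{\,t}=(\ov\alpha_n^{\,t},\ov B_n)$. The \emph{certainty
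equivalence regulator} is
\begin{equation}\label{CONTROL}
U_n=-\ov B_n^{\,-1}\ov\alpha_n^{\,t}\Psi_n,
\qquad\text{that is,}\qquad\ov\theta_n^{\,t}\Phi_n=0.
\end{equation}
It uses no probing signal and no initial stabilizing controller. It depends
neither on the horizon nor on $\mu$. Quantities attached to it carry the
superscript $\CE$.

We also need a measure of how far the output is from white noise. Call a policy
\emph{admissible} at horizon $n$ if $r_n(\mu)<\infty$. For such a policy, let
$D_n$ be the relative entropy of the law of $(X_1,\ldots,X_n)$ under $\PP_\mu$
with respect to $\cN(0,I_d)^{\otimes n}$. Let $D_n^*$ be the infimum of $D_n$
over admissible policies. Taking a marginal does not increase relative entropy.
Hence $D_n^*$ is nondecreasing, and we may define
\[
D(\mu)=\lim_{n\to\infty}D_n^*\in[0,\infty].
\]

\section{Main results}

Let $h(\mu)$ be the differential entropy of $\mu$. For $n\geq3$, put
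\[
a_n=\delta\log n+d\log\log n,
\]
\[
\kappa(\mu)=2h(\mu)-dm\log(2\pi e)+d^2\log\delta
+d\int\log\frac{\det\Lambda}{(\det B_0)^2}\,d\mu.
\]
The integral is finite by Lemma \ref{LEMPI}. We begin with the value of the dual
control problem.

\begin{thm}\label{THVALUE}
Assume $(\mathrm{A}_1)$ and $(\mathrm{A}_2)$. Then $D(\mu)$ is finite and
\begin{equation}\label{TH11}
V_n(\mu)=d\delta\log n+d^2\log\log n+\kappa(\mu)+2D(\mu)+o(1).
\end{equation}
Take any sequence of admissible policies, one for each horizon. If
$\limsup r_n(\mu)/\log n\leq d\delta$, then $\Delta_n/\log n\to\delta I_d$ in
probability and
\begin{equation}\label{TH12}
r_n(\mu)=da_n+\kappa(\mu)+2D_n+o(1).
\end{equation}
Finally, $r_n(\mu)-V_n(\mu)\to0$ if and only if $D_n\to D(\mu)$.
\end{thm}

Next, the total benefit of dual control is bounded over all horizons.

\begin{thm}\label{THCE}
Assume $(\mathrm{A}_1)$ and $(\mathrm{A}_2)$, and let $\Theta$ lie in the
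interior of $\cK$. Then $D_n^{\CE}$ has a finite limit $D^{\CE}$, and
\begin{equation}\label{TH21}
\lim_{n\to\infty}\bigl(r_n^{\CE}(\mu)-V_n(\mu)\bigr)=2\bigl(D^{\CE}-D(\mu)\bigr).
\end{equation}
Moreover, for the cost $\sum X_k^tQX_k$ with any positive definite $Q$,
\begin{equation}\label{TH22}
\inf\E_\mu\tr(QR_n)=a_n\tr Q+O(1),\qquad
\E_\mu\tr(QR_n^{\CE})=a_n\tr Q+O(1),
\end{equation}
where the infimum is over all policies.
\end{thm}

The last result involves no prior. It needs a convex $\cK$, which exists exactly
when the convex hull of $\Theta$ contains no singular gain. For $d=1$, this
means that the sign of the gain is known.

\begin{thm}\label{THMINIMAX}
Assume $(\mathrm{A}_1)$, that every plant in $\Theta$ is strongly controllable,
and that $\cK$ is convex. Then, for all $n\geq3$,
\begin{equation}\label{TH31}
\sup_{\theta\in\Theta}r_n^{\CE}(\theta)\leq d\delta\log n+d^2\log\log n+C.
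\end{equation}
This bound also holds for any martingale difference noise with conditional
covariance $I_d$ and conditional Laplace transform at most
$\exp(\sigma^2|x|^2/2)$, for some constant $\sigma$. If the noise is Gaussian and
$\Theta$ has an interior point, then
\begin{equation}\label{TH32}
\inf\,\sup_{\theta\in\Theta}r_n(\theta)=d\delta\log n+d^2\log\log n+O(1),
\end{equation}
where the infimum is over all policies, randomized or not.
\end{thm}

\begin{proof}
Appendix B proves the upper bounds for the regulator \eqref{CONTROL}, and
Appendix C completes the three proofs.
\end{proof}

\begin{rem}
For the plants of Theorem \ref{THMINIMAX}, and for the expected regret,
\eqref{TH31} answers the question of \cite{Singh} with the best possible
constant. The bound of \cite{Singh} needs neither coprimeness nor the sign of
the gain, but it needs a stable open loop or a known stabilizing controller.
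\end{rem}

\begin{rem}
The regret $r_n(\theta)$ is twice the relative entropy of the output with
respect to white noise. Thus $r_n(\mu)-2D_n$ is twice the mutual information
between $\theta$ and the data, and \eqref{TH12} is a closed loop analogue of the
formula of Clarke and Barron \cite{ClarkeBarron}. Another link between entropy
and certainty equivalence, in continuous time, is due to Hijab \cite{Hijab}.
\end{rem}

\section{Examples}

Take first the scalar plant $X_{n+1}=aX_n+bU_n+\veps_{n+1}$. Let $\mu$ be uniform
on $\{0\leq a\leq2,\ 1\leq|b|\leq2\}$, so that neither the stability of the plant
nor the sign of the gain is known. Here $\Lambda=1$, $h(\mu)=\log4$ and
$\E_\mu\log b^2=4\log2-2$. Theorem \ref{THVALUE} gives
\[
V_n(\mu)=\log n+\log\log n-2\log(2\pi)+2D(\mu)+o(1).
\]

Take next $X_{n+1}=aX_n+b_0U_n+b_1U_{n-1}+\veps_{n+1}$ with $|b_1|<|b_0|$. Then
$\Pi=-a/b_0$ and $\det\Lambda=a^2/(b_0^2-b_1^2)$. Strong controllability fails at
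$a=0$, but the support of $\mu$ may cross this plane. We get
$V_n(\mu)=2\log n+\log\log n+\kappa(\mu)+2D(\mu)+o(1)$ with
\[
\kappa(\mu)=2h(\mu)-3\log(2\pi e)+\log2+\E_\mu\log\frac{a^2}{b_0^2(b_0^2-b_1^2)}.
\]

Finally, for the fully actuated plant $X_{n+1}=AX_n+BU_n+\veps_{n+1}$ in dimension
$d$, we have $\Lambda=I_d$ and $V_n(\mu)=d^2(\log n+\log\log n)+O(1)$.

\section{Conclusion}

The Schur complement of the past regressors ties the information on the gain to
the regret. This determines the optimal cost of dual control up to a convergent
remainder, and shows that certainty equivalence loses only a bounded amount. We
have no closed form for the number $D(\mu)$, nor for the optimal policy. Three
further questions remain: priors with unbounded support, the minimax regret
without convexity or strong controllability, and coloured noise.

\appendix

\section{Proofs of Lemmas \ref{LEMPI} and \ref{LEMKEY}}

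\subsection*{Proof of Lemma \ref{LEMPI}}
If $q=0$, then $\Lambda=I_\delta$. Let $q\geq1$. We first recall the
factorization of \cite{BV}. In the stationary ideal loop, $X_n=\veps_n$ and
$U_n=\sum_{k\geq1}P_k\veps_{n+1-k}$. The upper left block of $\Lambda$ is thus
$I_{dp}$. Its Schur complement is the covariance of the part of
$(U_{n-1},\ldots,U_{n-q})$ orthogonal to $\veps_n,\ldots,\veps_{n-p+1}$. For
$i\geq1$, the coefficient of $\veps_{n-p+1-i}$ in $U_{n-j}$ is $P_{p+i-j}$. So the
Schur complement equals $TT^t$, where $T=(P_{p+i-j})_{1\leq j\leq q,\,i\geq1}$. The
first $dq$ columns of $T$ form $\Pi$, whence
\[
\det\Lambda=\det(TT^t)\geq(\det\Pi)^2.
\]
As $\Lambda$ is bounded on $\Theta$, this gives $\lambda\geq c(\det\Pi)^2$.

For a large integer $l$, the function $f(\theta)=(\det B_0)^l\det\Pi$ is a
polynomial. It is not zero, because $\Pi=-I_{dq}$ when $B(z)=I_d$ and
$A(z)=(1-z^p)I_d$. For a nonzero polynomial $f$ of degree at most $s$, the
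Lebesgue measure of $\{|f|\leq y\}$ in a fixed ball is at most $Cy^{1/s}$
\cite{CarberyWright}. Since $\lambda\geq cf^2$ on $\Theta$, any $\beta<1/(4s)$
works. \qed

\subsection*{Excitation of the past regressors}
This paragraph applies to any policy, and also to the more general noise of
Theorem \ref{THMINIMAX}. Let $\Psi_k^\circ$ solve \eqref{STATE} with $\pi_k$
replaced by $0$ and $\Psi_0^\circ=\Psi_0$. Let
$G_n^\circ=\sum_{k<n}\Psi_k^\circ(\Psi_k^\circ)^t$. Young's convolution inequality
gives
\begin{equation}\label{YOUNG}
\sum_{k<n}|\Psi_k-\Psi_k^\circ|^2\leq C\tr R_n.
\end{equation}
The matrices
$\xi_{k+1}=\Psi^\circ_{k+1}(\Psi^\circ_{k+1})^t
-F\Psi_k^\circ(\Psi_k^\circ)^tF^t-F_2F_2^t$
are martingale differences, bounded in every $L^j$. Since
$\Lambda-F\Lambda F^t=F_2F_2^t$, the matrix $E_n=G_n^\circ-n\Lambda$ satisfies
\[
E_n-FE_nF^t=\Psi_0\Psi_0^t-\Psi_n^\circ(\Psi_n^\circ)^t+\sum_{k=1}^n\xi_k.
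\]
The map $E\mapsto E-FEF^t$ has a uniformly bounded inverse. By Burkholder's
inequality, $E_n$ is therefore $O(\sqrt n)$ in every $L^j(\PP_\theta)$. Hence the
event $\Omega_n=\{\|E_n\|\leq n^{3/4}\}$ satisfies
\begin{equation}\label{OMEGA}
\PP_\theta(\Omega_n^c)\leq C_jn^{-j}\qquad\text{for every }j.
\end{equation}
Call $n$ \emph{regular} if $\Omega_n$ occurs, $\tr R_n\leq\sqrt n$ and
$\lambda\geq n^{-1/8}$. In that case \eqref{YOUNG} and the Cauchy--Schwarz
inequality give $\|G_n-n\Lambda\|\leq Cn^{3/4}$, so that
\begin{equation}\label{REG}
(1-Cn^{-1/8})\,n\Lambda\preceq G_n\preceq(1+Cn^{-1/8})\,n\Lambda.
\end{equation}
In all cases, $G_n\preceq(1+n^{-1/2})G_n^\circ+C(1+\sqrt n)(\tr R_n)I_\delta$.
Therefore
\begin{equation}\label{MEANG}
\E_\theta G_n\preceq n\Lambda+C\sqrt n\,(1+r_n(\theta))I_\delta.
\end{equation}
Last, for $z=(z_1,z_2)\in\mathbb{R}^\delta\times\mathbb{R}^d$, put
$w=(B_0^t)^{-1}z_2$ and $x=z_1-\alpha w$. Then $c|z|\leq|x|+|w|\leq C|z|$, and
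\begin{equation}\label{COORD}
z^t\Phi_k=x^t\Psi_k+w^t\pi_k,\qquad
x^tG_nx\leq2z^tS_nz+2|w|^2\tr R_n.
\end{equation}

\subsection*{A Gaussian reference prior}
We use the Bayesian embedding of Sternby \cite{Sternby} and Kumar \cite{Kumar}.
Let $\gamma$ be the prior under which the entries of $\theta$ are independent
$\cN(0,1)$, and let $\cF_n=\sigma(X_1,\ldots,X_n)$. By $(\mathrm{A}_2)$, the
density $\rho=d\mu/d\gamma$ is bounded. So, for any policy,
\begin{equation}\label{DOM}
\PP_\mu=\rho(\theta)\,\PP_\gamma\leq C\,\PP_\gamma.
\end{equation}
Given $\theta$, the density of $(X_1,\ldots,X_n)$ with respect to white noise is
\begin{equation}\label{LIK}
\exp\sum_{k<n}\Bigl(X_{k+1}^t\theta^t\Phi_k-\tfrac12|\theta^t\Phi_k|^2\Bigr).
\end{equation}
Bayes' formula shows that, under $\PP_\gamma$, the matrix
\[
Z_n=S_n^{1/2}(\theta-\wh\theta_n)
\]
has independent $\cN(0,1)$ entries and is independent of $\cF_n$. For a unit
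vector $v\in\mathbb{R}^d$, and with $z$ integrated against $\cN(0,I_m)$, define
\begin{align*}
\ell_n(v)&=\int\exp\sum_{k<n}\Bigl(z^t\Phi_k\,v^tX_{k+1}
-\tfrac12(z^t\Phi_k)^2\Bigr)\,\cN(0,I_m)(dz)\\
&=(\det S_n)^{-1/2}\exp\bigl(\tfrac12|S_n^{1/2}\wh\theta_nv|^2\bigr).
\end{align*}
Under $\PP_\gamma$, the ratio $\ell_{k+1}(v)/\ell_k(v)$ is the conditional density
of $v^tX_{k+1}$ given $\cF_k$ divided by the standard normal density, both
evaluated at $v^tX_{k+1}$. Its inverse has conditional mean one, so
\begin{equation}\label{INVL}
\E_\gamma[1/\ell_n(v)]=1.
\end{equation}
Let $Y_n(v)=\sum_{k<n}v^t\pi_k\,v^t\veps_{k+1}$. We have
$|S_n^{1/2}\theta v|^2=|\theta v|^2+v^tR_nv$ and
$(\theta v)^tS_n\wh\theta_nv=v^tR_nv+Y_n(v)$. Expanding $|Z_nv|^2$ then gives the
identity
\begin{equation}\label{ID}
v^tR_nv+2Y_n(v)=\log\det S_n+2\log\ell_n(v)-|Z_nv|^2+|\theta v|^2.
\end{equation}

\subsection*{Proof of Lemma \ref{LEMKEY}}
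Throughout, $n$ is large. Put $u=(\log n)^{K+4+K/(2\beta)}$ and
$N=\lfloor n/u\rfloor$, and let
\[
\cA=\{\tr R_n\leq u\}\cap\{\lambda\geq1/u\}\cap\Omega_n\cap\Omega_N.
\]
Markov's inequality, Lemma \ref{LEMPI} and \eqref{OMEGA} give
$\PP_\mu(\cA^c)\leq C(\log n)^{-K}$. On $\cA$, both $n$ and $N$ are regular. So
\eqref{REG} gives the first assertion, as well as
\begin{equation}\label{TWOTIMES}
G_N\preceq\frac4uG_n,\qquad
\log\det S_N\geq\log\det G_N\geq\delta\log\frac N{2u}=(1-o(1))\delta\log n.
\end{equation}
Here we used that the Schur complement of $I_\delta+G_N$ in $S_N$ is at least
$I_d$.

We now bound $R_N$ from below. Fix a small $\zeta>0$ and a unit vector $v$. Each
of the inequalities
\[
|Z_Nv|^2\leq\zeta\log n,\qquad\log\ell_N(v)\geq-\zeta\log n,\qquad
Y_N(v)\leq\frac\zeta2v^tR_Nv+\zeta\log n
\]
fails with $\PP_\mu$-probability at most $Cn^{-c}$. For the first, use
\eqref{DOM} and the chi-square law of $|Z_Nv|^2$ under $\PP_\gamma$. For the
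second, use \eqref{DOM} and \eqref{INVL}. For the third, use that
$\exp(\zeta Y_N(v)-\zeta^2v^tR_Nv/2)$ has mean one under every $\PP_\theta$. When
all three hold, \eqref{ID} gives
\[
(1+\zeta)v^tR_Nv\geq\log\det S_N-5\zeta\log n.
\]
Apply this to each point of a $1/u$-net of the unit sphere with at most $(3u)^d$
points. The total probability of failure is $o((\log n)^{-K})$. On $\cA$, moving
$v$ to the nearest point of the net changes $v^tR_Nv$ by at most $2$. So, if
$\zeta$ is small enough, both $\cA$ and
\begin{equation}\label{RLOW}
R_N\succeq(1-\eta/2)\delta(\log n)I_d
\end{equation}
hold outside an event of probability at most $C(\log n)^{-K}$. Assume from now on
that they do.

We pass from $R_N$ to $\Delta_n$. A comparison of this kind between two times
also appears in \cite{Liu}. Let $|v|=1$ and let $x$ attain the minimum in
\eqref{DEFDELTA}. An orthogonal projection does not increase the norm, so
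$x^tG_nx\leq v^tR_nv\leq u$. By \eqref{TWOTIMES}, $x^tG_Nx\leq4$. Keeping only the
first $N$ terms in \eqref{DEFDELTA}, we find
\[
(v^t\Delta_nv)^{1/2}\geq(v^tR_Nv)^{1/2}-2.
\]
With \eqref{RLOW}, this proves the second assertion.

Finally, let $z^tS_nz=1$ and let $(x,w)$ be as in \eqref{COORD}. Then
$w^t\Delta_nw\leq1$, so $|w|^2\leq C/\log n$. Since
$G_n\succeq(n/2u)I_\delta$, \eqref{COORD} gives $|x|^2\leq Cu^2/n$. Hence
$|z|^2\leq C/\log n$, which is the third assertion. \qed

\subsection*{The expected determinant}
We record what the two lemmas say about $\det S_n$. Write
$\chi(\theta)=\log(\det\Lambda/(\det B_0)^2)$.

\begin{lem}\label{LEMDET}
Assume $(\mathrm{A}_1)$.
\begin{enumerate}
\item[(a)] Under $(\mathrm{A}_2)$, uniformly over the policies with
$r_n(\mu)\leq(\log n)^4$,
\[
\E_\mu\log\det S_n\geq a_n+d\log\delta+\E_\mu\chi-o(1).
\]
\item[(b)] Let $\nu$ be a probability on $\Theta$ with
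$\E_\nu\lambda^{-2\beta}\leq M$. If $r=r_n(\nu)<\infty$, then
\[
\E_\nu\log\det S_n\leq\delta\log n+d\log\Bigl(C+\frac rd\Bigr)+\E_\nu\chi
+C\Bigl(\frac{1+r}{\sqrt n}\Bigr)^\beta.
\]
\item[(c)] If in addition $n\geq3$ and $r\leq d\,\E_\nu\log\det S_n+M$, then
$r\leq da_n+C$.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, the constants depend on $\nu$ only through $M$, and the
noise may be as in Theorem \ref{THMINIMAX}.
\end{lem}

\begin{proof}
(a) Apply Lemma \ref{LEMKEY} with $K=2$. Outside an event of probability at most
$C(\log n)^{-2}$, \eqref{DECDET} gives
\[
\log\det S_n\geq a_n+d\log\delta+\chi+m\log(1-\eta).
\]
On that event, the left side is nonnegative and the right side is at most
$C\log n$. Take expectations, then let $\eta$ tend to zero.

(b) In the coordinates $(\Psi_k,\pi_k)$, the term $I_m$ of $S_n$ becomes a matrix
bounded by $CI_m$. The determinant of a positive definite matrix is at most the
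product of those of its diagonal blocks. Hence
\[
\det S_n\leq(\det B_0)^{-2}\det(CI_\delta+G_n)\det(CI_d+R_n).
\]
By concavity, $\E_\nu\log\det(CI_d+R_n)\leq d\log(C+r/d)$. By concavity again and
\eqref{MEANG},
\[
\E_\theta\log\det(CI_\delta+G_n)\leq\delta\log n+\log\det\Lambda
+\delta\log\Bigl(1+\frac{C(1+r_n(\theta))}{\lambda\sqrt n}\Bigr).
\]
Use $\log(1+y)\leq y^\beta/\beta$ and integrate against $\nu$. As $2\beta\leq1$,
the inequalities of Cauchy--Schwarz and Jensen give
$\E_\nu[(1+r_n(\theta))^\beta\lambda^{-\beta}]\leq\sqrt M(1+r)^\beta$.

(c) The function $\chi$ is bounded above. So (b) first gives
$r\leq d\delta\log n+r/2+C$, that is, $r\leq C\log n$. Insert this bound in (b).
\end{proof}

\section{The regret of certainty equivalence}

In this appendix the policy is \eqref{CONTROL}. We prove \eqref{TH31} and, under
the assumptions of Theorem \ref{THCE},
\begin{equation}\label{CEBAYES}
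r_n^{\CE}(\mu)\leq da_n+C.
\end{equation}
Steps 1 to 4 use only $(\mathrm{A}_1)$ and allow the more general noise of Theorem
\ref{THMINIMAX}. Put
\[
g_k=\Phi_k^tS_k^{-1}\Phi_k,\qquad f_k=\frac{g_k}{1+g_k},\qquad
L_n=1+\max_{k\leq n}\|Z_k\|^2+\max_{1\leq k\leq n}|\veps_k|^2.
\]
Since $\det S_{k+1}=(1+g_k)\det S_k$, we have $\sum_{k<n}f_k\leq\log\det S_n$. Let
$H_k=\theta-\ov\theta_k$, so that $\pi_k=H_k^t\Phi_k$. Compactness of $\cK$ and
\eqref{CRIT} give
\begin{equation}\label{BASIC}
\|H_k\|\leq C,\qquad|\Phi_k|\leq C|\Psi_k|,\qquad\|S_k^{1/2}H_k\|\leq2\|Z_k\|.
\end{equation}

\subsection*{Step 1. A pathwise bound on the state}
We claim that
\begin{equation}\label{PATH}
\max_{k\leq n}|\Phi_k|^2\leq CL_n.
\end{equation}
The idea that only a bounded number of steps can destabilize the loop is taken
from \cite{AYS}. Our count is a packing argument in the spirit of
\cite{RussoVanRoy}.

The norm $|x|_\theta=\sum_{k\geq0}\omega^{-k}|F^kx|$ satisfies
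$|x|\leq|x|_\theta\leq C|x|$ and $|Fx|_\theta\leq\omega|x|_\theta$. Choose a
constant $\eta>0$ such that $|\pi_k|\leq\eta|\Phi_k|$ implies
$|F_1\pi_k|_\theta\leq\frac{1-\omega}2|\Psi_k|_\theta$. Call $k<n$
\emph{exceptional} if
\[
|\pi_k|>\eta|\Phi_k|\qquad\text{and}\qquad|\Phi_k|>4\sqrt{L_n}/\eta.
\]
Let $j<k$ be exceptional, and let $\phi_j$, $\phi_k$ be the unit vectors along
$\Phi_j$, $\Phi_k$. We have $|H_k^t\Phi_j|\leq\|S_k^{1/2}H_k\|\leq2\sqrt{L_n}$. So
$|H_k^t\phi_j|<\eta/2$, whereas $|H_k^t\phi_k|>\eta$. As $\|H_k\|\leq C$, it
follows that $|\phi_k-\phi_j|\geq c$. By compactness of the sphere, the number of
exceptional times is at most a constant.

If $k<n$ is not exceptional, then either $|\pi_k|\leq\eta|\Phi_k|$ or
$|\pi_k|\leq C\sqrt{L_n}$. In both cases \eqref{STATE} gives
\[
|\Psi_{k+1}|_\theta\leq\frac{1+\omega}2|\Psi_k|_\theta+C\sqrt{L_n}.
\]
For a large constant $C_1$, the quantity $\max(|\Psi_k|_\theta,C_1\sqrt{L_n})$
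therefore does not increase at such a step. At an exceptional step it grows by at
most a constant factor, by \eqref{BASIC}. This proves \eqref{PATH}.

\subsection*{Step 2. A rough bound on the regret}
Let $M_k=\sum_{i<k}\Phi_i\veps_{i+1}^t$, so that $Z_k=S_k^{-1/2}(\theta-M_k)$. We
use the method of mixtures \cite{PLS}. For a fixed matrix $H$, the process
$\exp\tr(H^tM_k/\sigma-H^t(S_k-I_m)H/2)$ is a supermartingale under $\PP_\theta$.
Integrating $H$ against $\gamma$ shows that
\[
(\det S_k)^{-d/2}\exp\bigl(\|S_k^{-1/2}M_k\|^2/2\sigma^2\bigr)
\]
is a positive supermartingale starting at $1$. The logarithm $\tau$ of its supremum
satisfies $\PP_\theta(\tau>y)\leq e^{-y}$. Moreover
$\|Z_k\|^2\leq C(1+\tau+\log\det S_k)$ for all $k$. By \eqref{PATH},
$\log\det S_n\leq m\log(1+CnL_n)$. Absorbing the term $\log L_n$, we obtain for
$n\geq2$
\[
L_n+\log\det S_n\leq C\Bigl(\log n+\tau+\max_{1\leq k\leq n}|\veps_k|^2\Bigr).
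\]
For $k<n$, we have $|\pi_k|^2\leq4L_ng_k$ and $g_k\leq|\Phi_k|^2\leq CL_n$. Hence
$|\pi_k|^2\leq CL_n^2f_k$ and $\tr R_n\leq CL_n^2\log\det S_n$. So, for every $j$
and all $n\geq2$,
\begin{equation}\label{ROUGH}
\|L_n\|_{L^j(\PP_\theta)}\leq C_j\log n,\qquad
\|\tr R_n\|_{L^j(\PP_\theta)}\leq C_j(\log n)^3.
\end{equation}

\subsection*{Step 3. A bound on a single step}
Let $n$ be large and regular, so that $G_n\succeq(n\lambda/2)I_\delta$. For a unit
vector $v$, apply \eqref{COORD} to $z=\ov\theta_nv$. Here $z^t\Phi_n=0$ and
$w^t=v^t\ov B_nB_0^{-1}$. Also $z^tS_nz\leq C(L_n+\tr R_n)$, by \eqref{BASIC}.
Therefore
\[
(v^t\ov B_nB_0^{-1}\pi_n)^2=(x^t\Psi_n)^2\leq\frac{CL_n(L_n+\tr R_n)}{n\lambda}.
\]
Since $B_0\ov B_n^{\,-1}$ is bounded, the same bound holds for $|\pi_n|^2$. Next,
$g_n$ is the maximum of $(z^t\Phi_n)^2$ under the constraint $z^tS_nz=1$. For such
a $z$ we have $|w|\leq C$, and \eqref{COORD} gives
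$|x|^2\leq C(1+\tr R_n)/(n\lambda)$. We conclude that
\begin{equation}\label{ONESTEP}
|\pi_n|^2+g_n\leq\frac{CL_n(L_n+\tr R_n)}{n\lambda}.
\end{equation}

Suppose $\lambda>0$, which holds for almost every $\theta$. Put $s=3/(2\beta)$ and
\[
n_\theta=\max\bigl(n_1,\lceil\exp(\lambda^{-1/s})\rceil\bigr),
\]
where $n_1$ is a large constant. For $n\geq n_\theta$ we have
$1/\lambda\leq(\log n)^s\leq n^{1/8}$. By \eqref{OMEGA} and \eqref{ROUGH}, such an
$n$ fails to be regular with probability $O(n^{-j})$ for every $j$. In that case we
still have $|\pi_n|^2+g_n\leq CL_n$. H\"older's inequality, \eqref{ROUGH} and
\eqref{ONESTEP} now give
\begin{equation}\label{LATE}
\bigl\||\pi_n|^2+g_n\bigr\|_{L^2(\PP_\theta)}\leq\frac{C(\log n)^{s+4}}n,
\qquad n\geq n_\theta.
\end{equation}
The earlier steps are covered by \eqref{ROUGH}. As $\lambda$ is bounded above,
\begin{equation}\label{EARLY}
\sum_{k<n_\theta}\E_\theta|\pi_k|^2\leq C(\log n_\theta)^3\leq C\lambda^{-2\beta}.
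\end{equation}
Since $f_k\leq\min(1,g_k)$, these two bounds yield
\begin{equation}\label{SUMF}
\sum_{k\geq0}\E_\theta\bigl[f_k|\pi_k|^2\bigr]\leq C\lambda^{-2\beta}.
\end{equation}

\subsection*{Step 4. The least squares inequality}
This step is classical; see for instance \cite{AzouryWarmuth}, \cite{Guo}. Let
$\cC$ be a closed convex set containing $\theta$, and let $\theta_k^\cC$ minimize
$J_k$ over $\cC$. For $H\in\cC$, convexity gives
$J_k(H)\geq J_k(\theta_k^\cC)+\|S_k^{1/2}(H-\theta_k^\cC)\|^2$. For
$y\in\mathbb{R}^d$, the minimum of $\|S_k^{1/2}H\|^2+|y-H^t\Phi_k|^2$ over all
matrices $H$ is $(1-f_k)|y|^2$. Hence
\[
J_{k+1}(\theta_{k+1}^\cC)\geq J_k(\theta_k^\cC)
+(1-f_k)|X_{k+1}-(\theta_k^\cC)^t\Phi_k|^2.
\]
Sum over $k<n$ and use
$J_n(\theta_n^\cC)\leq J_n(\theta)=\|\theta\|^2+\sum_{k=1}^n|\veps_k|^2$. Taking
expectations, we get
\begin{equation}\label{LSINEQ}
\sum_{k<n}\E_\theta\bigl[(1-f_k)|\pi_k-(\theta_k^\cC)^t\Phi_k|^2\bigr]
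\leq\|\theta\|^2+d\sum_{k<n}\E_\theta f_k\leq C+d\,\E_\theta\log\det S_n.
\end{equation}

\subsection*{Proof of \eqref{TH31}}
Take $\cC=\cK$, so that $(\theta_k^\cC)^t\Phi_k=0$. By Lemma \ref{LEMPI} and
compactness, $\lambda\geq c$ on $\Theta$. Adding \eqref{SUMF} and \eqref{LSINEQ}
gives $r_n(\theta)\leq d\,\E_\theta\log\det S_n+C$. The regret is finite by
\eqref{ROUGH}. Apply Lemma \ref{LEMDET}(c) with $\nu$ the point mass at $\theta$.
\qed

\subsection*{Proof of \eqref{CEBAYES}}
Take for $\cC$ the whole space, so that $\theta_k^\cC=\wh\theta_k$. If
$\wh\theta_k\in\cK$, then $\ov\theta_k=\wh\theta_k$ and
$\wh\theta_k^{\,t}\Phi_k=0$. Thus
\[
|\pi_k|^2\leq(1-f_k)|\pi_k-\wh\theta_k^{\,t}\Phi_k|^2+f_k|\pi_k|^2
+|\pi_k|^2\ind_{\{\wh\theta_k\notin\cK\}}.
\]
The first two terms are handled by \eqref{LSINEQ} and \eqref{SUMF}. Consider the
third. If $\wh\theta_k\notin\cK$, then $\|\theta-\wh\theta_k\|\geq c$, because
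$\Theta$ lies in the interior of $\cK$. This forces
$\|Z_k\|^2\geq c\lambda_{\min}(S_k)$. By \eqref{ROUGH}, Lemma \ref{LEMKEY} applies
for large $k$, and we use it with $K=2s+12$. Together with \eqref{DOM} and the
chi-square law of $\|Z_k\|^2$ under $\PP_\gamma$, it gives
\[
\PP_\mu(\wh\theta_k\notin\cK)\leq C(\log k)^{-2s-12}+Ck^{-c}\leq C(\log k)^{-2s-12}.
\]
Use \eqref{EARLY} for $k<n_\theta$. For $k\geq n_\theta$, use \eqref{LATE} and the
Cauchy--Schwarz inequality. We obtain
\[
\sum_{k\geq0}\E_\mu\bigl[|\pi_k|^2\ind_{\{\wh\theta_k\notin\cK\}}\bigr]
\leq C\,\E_\mu\lambda^{-2\beta}+\sum_{k\geq2}\frac C{k(\log k)^2}<\infty
\]
by Lemma \ref{LEMPI}. Consequently $r_n(\mu)\leq d\,\E_\mu\log\det S_n+C$, and Lemma
\ref{LEMDET}(c) applies with $\nu=\mu$. \qed

\section{Proofs of the theorems}

\subsection*{Proof of Theorem \ref{THVALUE}}
We start from an exact formula for the regret of an admissible policy. Let
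$\rho_n=\E_\gamma[\rho(\theta)|\cF_n]$, and let $(e_i)$ be the canonical basis of
$\mathbb{R}^d$. The density \eqref{LIK} is a product over the columns of $\theta$.
So the density of $(X_1,\ldots,X_n)$ with respect to white noise is
$\prod_i\ell_n(e_i)$ under $\PP_\gamma$, and $\rho_n\prod_i\ell_n(e_i)$ under
$\PP_\mu$. Hence
\[
D_n=\E_\gamma[\rho_n\log\rho_n]+\sum_{i=1}^d\E_\mu\log\ell_n(e_i).
\]
By admissibility, $Y_n(v)$ is square integrable and centered under $\PP_\mu$. By
\eqref{DOM} and Lemma \ref{LEMDET}(b), $|Z_nv|^2$ and $\log\det S_n$ are integrable.
So every term of \eqref{ID} is integrable. Summing \eqref{ID} over
$v=e_1,\ldots,e_d$ gives
\begin{equation}\label{EXACT}
r_n(\mu)=d\,\E_\mu\log\det S_n+2D_n+\E_\mu\|\theta\|^2-\E_\mu\|Z_n\|^2
-2\E_\gamma[\rho_n\log\rho_n].
\end{equation}

Now take a sequence of policies with $\limsup r_n(\mu)/\log n\leq d\delta$. The
lower bound on $\Delta_n$ in Lemma \ref{LEMKEY} holds for every $\eta$, while
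$\E_\mu\tr\Delta_n\leq r_n(\mu)$. It follows that $\Delta_n/\log n\to\delta I_d$ in
probability. Parts (a) and (b) of Lemma \ref{LEMDET} give
\begin{equation}\label{DETLIM}
\E_\mu\log\det S_n=a_n+d\log\delta+\E_\mu\chi+o(1).
\end{equation}

We next show that
\begin{equation}\label{RHO}
\E_\gamma(\rho(\theta)-\rho_n)^2\longrightarrow0.
\end{equation}
Let $\varphi$ be a bounded Lipschitz function of $\theta$, let $y>0$, and let
$\cA_n=\{\lambda_{\min}(S_n)\geq y\}\in\cF_n$. The variable $\rho_n$ is the best
$\cF_n$-measurable approximation of $\rho(\theta)$ in $L^2(\PP_\gamma)$. We compare
it with $\varphi(\wh\theta_n)\ind_{\cA_n}$. On $\cA_n$ we have
$\|\theta-\wh\theta_n\|^2\leq\|Z_n\|^2/y$. Also
$\E_\gamma[\rho(\theta)^2\ind_{\cA_n^c}]\leq C\,\PP_\mu(\cA_n^c)$. Thus
\[
\|\rho(\theta)-\rho_n\|_{L^2(\PP_\gamma)}\leq C\,\PP_\mu(\cA_n^c)^{1/2}
+\|\rho-\varphi\|_{L^2(\gamma)}+\mathrm{Lip}(\varphi)\sqrt{dm/y}.
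\]
The first term tends to zero by Lemma \ref{LEMKEY}. Letting $y\to\infty$, and then
$\varphi\to\rho$ in $L^2(\gamma)$, proves \eqref{RHO}.

Under $\PP_\gamma$, the matrix $Z_n$ is standard Gaussian and independent of
$\rho_n$. So \eqref{RHO} gives
\[
\E_\mu\|Z_n\|^2=dm+\E_\gamma\bigl[(\rho(\theta)-\rho_n)\|Z_n\|^2\bigr]
\longrightarrow dm.
\]
The function $y\log y$ is bounded and uniformly continuous on $[0,\sup\rho]$. So
\eqref{RHO} also gives
\[
2\E_\gamma[\rho_n\log\rho_n]\longrightarrow2\int\rho\log\rho\,d\gamma
=-2h(\mu)+dm\log(2\pi)+\E_\mu\|\theta\|^2.
\]
Inserting these two limits and \eqref{DETLIM} in \eqref{EXACT} proves \eqref{TH12}.

The last two expectations in \eqref{EXACT} are nonnegative. Hence Lemma
\ref{LEMDET}(c) shows that any sequence of admissible policies with bounded $D_n$
satisfies $r_n(\mu)\leq da_n+C$. The expansion \eqref{TH12} therefore applies to
every such sequence.

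Choose $\cK$ with $\Theta$ in its interior. By \eqref{CEBAYES}, the expansion
\eqref{TH12} applies to the regulator \eqref{CONTROL}, and it shows that
$D_n^{\CE}$ is bounded. Thus $D(\mu)<\infty$. Take policies with
$D_n\leq D_n^*+1/n$. Applying \eqref{TH12} to them gives
\[
V_n(\mu)\leq da_n+\kappa(\mu)+2D(\mu)+o(1).
\]
Conversely, take policies with $r_n(\mu)\leq V_n(\mu)+1/n$. By the bound just proved,
\eqref{TH12} applies to them as well. As $D_n\geq D_n^*$, we get the opposite
inequality, and \eqref{TH11} follows. Finally, either of the conditions
$r_n(\mu)-V_n(\mu)\to0$ and $D_n\to D(\mu)$ makes \eqref{TH12} applicable.
Subtracting \eqref{TH11} shows that they are equivalent. \qed

\subsection*{Proof of Theorem \ref{THCE}}
The sequence $D_n^{\CE}$ is nondecreasing, and we have just seen that it is bounded.
So \eqref{TH21} follows from \eqref{TH11} and \eqref{TH12}.

Consider any policy with $r_n(\mu)\leq(\log n)^4$. Jensen's inequality, \eqref{DOM}
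and \eqref{INVL} give $\E_\mu\log\ell_n(v)\geq-C$ for every unit vector $v$. Take
expectations in \eqref{ID} and use Lemma \ref{LEMDET}(a). For large $n$, we obtain
\begin{equation}\label{MATLOW}
\E_\mu R_n\succeq(a_n-C)I_d.
\end{equation}
Any other policy has $\E_\mu\tr(QR_n)\geq\lambda_{\min}(Q)(\log n)^4$. So every policy
satisfies $\E_\mu\tr(QR_n)\geq a_n\tr Q-C$. For the regulator \eqref{CONTROL}, the
matrix $\E_\mu R_n-(a_n-C)I_d$ is positive semidefinite by \eqref{MATLOW}, and its
trace is bounded by \eqref{CEBAYES}. Hence $\E_\mu R_n^{\CE}=a_nI_d+O(1)$, which
completes the proof of \eqref{TH22}. \qed

\subsection*{Proof of Theorem \ref{THMINIMAX}}
The bound \eqref{TH31} was proved in Appendix B. For the lower bound in \eqref{TH32},
let $\mu$ be uniform on a ball contained in $\Theta$. Every policy, randomized or not,
satisfies $\sup_\Theta r_n(\theta)\geq V_n(\mu)$, and \eqref{TH11} applies. \qed

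\end{document}
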